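\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{natbib}
\usepackage{tcolorbox}
\usepackage{bm}
\setcitestyle{authoryear,open={(},close={)}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\title{The optimal cost of concave-convex thinning\\ for PDMP-based sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Samplers based on piecewise deterministic Markov processes (PDMPs) need the first event time of an inhomogeneous Poisson process. Concave-convex adaptive thinning simulates this time exactly. The method is known to apply to piecewise continuous rates, but that result says nothing about its cost. We determine the cost for every measurable rate that is bounded above, and for every concave-convex bound on that rate. The least expected number of evaluations achievable by an exact algorithm, whether or not it uses thinning, lies between $K/5$ and $3K$ for an explicit covering number $K$. Adding one bisection after each rejection gives an algorithm that needs no tuning and uses $O(K\log(2+W/K))$ evaluations, where $W^3$ is the scaled total curvature of the decomposition. We prove that no algorithm improves on this order. For decompositions given by a fixed formula in polynomials, exponentials and logarithms, the logarithmic loss is only additive. The results extend to local samplers, and the main bound can be attained without derivatives.
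\end{abstract}

\section{Introduction}

The Bouncy Particle Sampler \citep{bouchard2018} and the Zig-Zag sampler \citep{bierkens2019} explore a target distribution by following a piecewise deterministic Markov process (PDMP). Each change of velocity happens at the first event of a Poisson process whose rate depends on the gradient of the log density. This time is usually found by thinning \citep{lewis1979}, and most of the work goes into evaluating the rate.

\cite{sutton2021} proposed a systematic way to build the bounds that thinning needs. The rate is split into a convex and a concave part, which are bounded by chords and tangents as in the rejection sampler of \cite{gorur2011}. Their Proposition 1 states that the method applies to rates that are continuous apart from finitely many known points, since such rates can be bounded by polynomials. This is an existence result. It does not say how many evaluations are needed, where they should be made, or whether a different method could use far fewer.

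We answer these questions up to absolute constants, and drop the continuity assumption. Call an interval \emph{light} if the chord-and-tangent bound proposes at most one event on it in expectation. Let $K$ be the expected number of light intervals needed to cover the time up to the first event. Our main result, Theorem \ref{thm:main}, has three parts. First, for each individual rate and decomposition, the best exact algorithm uses between $K/5$ and $3K$ evaluations on average. Second, a one-line change to the method of Sutton and Fearnhead uses $O(K\log(2+W/K))$ evaluations without knowing $K$ or the curvature parameter $W$. Third, this order is optimal. In particular, no single algorithm is within a constant factor of the best on all inputs. For rates given by a fixed formula we obtain a constant factor plus an additive logarithm. We also give a Poisson model, started at distance $L$ from its mode, on which the new algorithm costs $O(\log L)$ while the original costs at least order $\sqrt L$ for every window length.

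Earlier work on the cost of thinning studies particular schemes. \cite{lemaire2018} compare the numbers of rejections under several bounds. \cite{lu2026} bound the gradient queries of a fixed-window scheme for smooth, strongly log-concave targets; their scheme uses different information about the rate, so their bounds and ours are not directly comparable. \cite{corbella2022} and \cite{andral2024} build bounds numerically, and the latter also adapt the window length. Minimax lower bounds are known for rejection sampling from a density \citep{achddou2019,chewi2022}. We know of no earlier lower bound for event-time simulation that holds for each input and for all exact algorithms.

Several of our tools come from elsewhere. Refining a partition where a proposal fails is the idea behind OS* \citep{dymetman2012} and A* sampling \citep{maddison2014}. Comparing bisection with the best set of evaluation points, at the price of a logarithm, follows the analysis of Lipschitz integration by \cite{baran2008}. Our lower bound for the logarithm adapts the nested convex functions of \cite{nemirovski1983} and the string-guessing argument of \cite{braun2017}.

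Section 2 sets up the rates and their bounds, and Section 3 defines the cost of an algorithm. Section 4 gives the new algorithm and proves the main theorem. Section 5 treats the choices left to the user, and Section 6 contains examples and the extension to local samplers. We finish with the limitations of the results.

\section{Event times in PDMP-based samplers}

\subsection{Rates and decompositions}

Write $x_+=\max\{0,x\}$. For a target proportional to $\exp(-U(\bm\theta))$ and current state $(\bm\theta,\bm v)$, the next bounce of the Bouncy Particle Sampler has rate $f(t)_+$ with $f(t)=\langle\bm v,\nabla U(\bm\theta+t\bm v)\rangle$. The Zig-Zag sampler has one such rate for each coordinate. We work first with one rate on a finite window $[0,T]$.

An \emph{input} is a triple $P=(f,f_u,f_n)$ of real functions on $[0,T]$, where $f$ is Borel, $f_u$ is convex and Lipschitz, $f_n$ is concave and Lipschitz, and
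\[
f\le g:=f_u+f_n .
\]
The input is \emph{tight} if $f=g$. Allowing $f<g$ covers the polynomial bounds of \cite{sutton2021}. A Borel function $f$ belongs to some input if and only if it is bounded above.

Let $\tau$ be the first event of the Poisson process with rate $f_+$, with $\tau=T$ if there is none. Then $\tau>0$ almost surely, and
\[
G(t):=\Prob(\tau>t)=\exp\left(-\int_0^t f_+\right),\qquad 0\le t<T .
\]

\subsection{Piecewise linear bounds}

For $0\le a<b\le T$ and $t\in[a,b]$, the chord-and-tangent bound is
\begin{align*}
\ell_{a,b}(t)={}&f_u(a)+\frac{f_u(b)-f_u(a)}{b-a}(t-a)\\
&+\min\{f_n(a)+f_n'(a+)(t-a),\ f_n(b)+f_n'(b-)(t-b)\}.
\end{align*}
We also write $\ell_I$ when $I=[a,b]$. The mass of the bound and the curvature of the decomposition are
\[
M(a,b)=\int_a^b(\ell_{a,b})_+,\qquad
C(a,b)=f_u'(b-)-f_u'(a+)+f_n'(a+)-f_n'(b-).
\]
Thus $C(a,b)$ is the mass of $(a,b)$ under the positive measure $f_u''-f_n''$. We put
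\[
W=\{T^2\,C(0,T)\}^{1/3},
\]
which does not depend on the unit of time.

\begin{lemma}\label{lem:bound}
Let $0\le a<b\le T$.
\begin{itemize}
\item[(a)] If $[a',b']\subseteq[a,b]$, then $f\le g\le\ell_{a',b'}\le\ell_{a,b}$ on $[a',b']$.
\item[(b)] $\int_a^b(\ell_{a,b}-g)\le(b-a)^2C(a,b)/8$.
\item[(c)] There is an input $\tilde P$ that agrees with $P$ outside $(a,b)$ and has $\tilde f=\tilde g=\ell_{a,b}$ on $(a,b)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) A chord of a convex function lies above the function and above every chord over a subinterval. A tangent of a concave function lies above the function, and its value at $t$ can only decrease as the point of contact moves towards $t$.

(b) The area between $f_u$ and its chord is $\frac12\int_{(a,b)}(x-a)(b-x)f_u''(dx)$, which is at most $(b-a)^2\{f_u'(b-)-f_u'(a+)\}/8$. The region between $f_n$ and its two tangents lies in the triangle formed by these tangents and the chord of $f_n$. If the tangents meet at $x$, the triangle has area $\frac12(x-a)(b-x)\{f_n'(a+)-f_n'(b-)\}$, and $(x-a)(b-x)\le(b-a)^2/4$.

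(c) On $(a,b)$, replace $f_u$ by its chord, $f_n$ by the minimum of its two tangents, and $f$ by their sum. The new $f_u$ and $f_n$ keep their values at $a$ and $b$, and their slopes remain monotone and bounded.
\end{proof}

\section{Exact algorithms and their cost}

An \emph{algorithm} is a randomised procedure that evaluates the input at adaptively chosen times, stops almost surely, and returns $\hat\tau\in[0,T]$. It is \emph{exact} if $\hat\tau$ has the law of $\tau$ for every input. Let $Q$ be the number of evaluations and define
\[
\OPT(P)=\inf\{\E Q\text{ on the input }P:\text{ the algorithm is exact}\}.
\]
An algorithm in this infimum may be designed with $P$ in mind, but it must be correct on the other inputs too.

Our algorithms use only $f(t)$, $f_u(t)$, $f_n(t)$ and $f_n'(t\pm)$ from an evaluation at $t$. In the lower bounds an evaluation may return any local information, including all derivatives. We need only the following \emph{locality} property. If two inputs agree outside a closed set $B$, then runs on them with the same random numbers coincide until an evaluation is requested in $B$.

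To analyse thinning we use its planar form.

\begin{theorem}[\citealp{lewis1979}; \citealp{kingman1993}]\label{thm:plane}
Let $\Pi$ be a unit-rate Poisson process on $(0,T)\times(0,\infty)$, and let $f$ be Borel and bounded above. The first coordinates of the points $(t,y)\in\Pi$ with $y\le f(t)$ form a Poisson process with rate $f_+$. These points are independent of the points with $y>f(t)$, which form a unit-rate Poisson process on that region.
\end{theorem}

Suppose a thinning algorithm is at time $s$ and holds a bound $\ell\ge f$ on $(s,b)$. We may take its next proposal to be the leftmost point $(t,y)\in\Pi$ with $s<t<b$ and $y\le\ell(t)$, accepted if $y\le f(t)$. By the strong Markov property of $\Pi$ this has the same law as the usual implementation, even if $\ell$ depends on earlier proposals. The algorithm returns the time of the leftmost point under $f$, so it is exact. Every rejected point lies above $f$, and the points of $\Pi$ above $f$ are independent of $\tau$.

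\section{Concave-convex thinning with bisection}

The method of \cite{sutton2021} moves the left abscissa to each rejected proposal and keeps the right abscissa fixed. Algorithm 1 also halves the current interval. Nothing has to be chosen in advance, and $T$ may be far longer than the time to the next event.

\begin{tcolorbox}
\textbf{Algorithm 1: Concave-convex thinning with bisection}

\textbf{Inputs:} $(f,f_u,f_n)$ on $[0,T]$.\\
Evaluate at $0$ and $T$. Set $s=0$ and start from the partition $\mathcal D=\{[0,T]\}$.\\
While $s<T$:
\begin{itemize}
\item[(a)] Let $[a,b]\in\mathcal D$ be the \emph{current} interval, with $a\le s<b$.
\item[(b)] Simulate the first event $t\in(s,b)$ of a Poisson process with rate $(\ell_{s,b})_+$. If there is none, set $s=b$ and skip (c) and (d).
\item[(c)] Evaluate at $t$. With probability $f(t)_+/\ell_{s,b}(t)$, stop and return $t$.
\item[(d)] Otherwise set $s=t$, evaluate at $(a+b)/2$, and replace $[a,b]$ in $\mathcal D$ by its two halves.
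\end{itemize}
\textbf{Outputs:} the accepted time, or $T$ if no proposal is accepted.
\end{tcolorbox}

The times $s$ and $b$ have always been evaluated, so $\ell_{s,b}$ is available. All proposals are points of $\Pi$ under $\ell_{0,T}$, so there are finitely many. Hence the algorithm stops, and it is exact by Section 3. If it makes $Z$ rejections, then
\begin{equation}\label{eq:QZ}
Q\le3+2Z .
\end{equation}
The loop runs at most $2Z+2$ times. Each pass takes a constant amount of arithmetic if the intervals still to be visited are kept on a stack.

Call $[a,b]$ \emph{light} if $M(a,b)\le1$ and \emph{heavy} otherwise. By Lemma \ref{lem:bound}(a), subintervals of light intervals are light. Define
\[
s_0=0,\qquad s_j=\max\{b\le T: M(s_{j-1},b)\le1\},
\]
stopping when $s_r=T$. The maximum exists because $M(a,\cdot)$ is left-continuous, and $r$ is finite because $\ell_{0,T}$ is bounded. Put
\[
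N(t)=\#\{j\ge0:s_j<t\},\qquad K=\E N(\tau)=\sum_{j=0}^{r-1}G(s_j)\ge1 .
\]
If $0=t_0<t_1<\cdots$ are the endpoints of consecutive light intervals, then $t_j\le s_j$ by induction. So $N(t)$ is the least number of light intervals that cover $[0,t]$. Finally, let
\[
\Phi(k,w)=17k+6k\log_2(1+w/k).
\]
This function is concave, homogeneous of degree one, and increasing in both variables.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{itemize}
\item[(a)] For every input $P$,
\[
K/5\le\OPT(P)\le3K .
\]
The upper bound is attained by concave-convex thinning with abscissae $s_0,\dots,s_r$.
\item[(b)] For every input, Algorithm 1 satisfies
\[
\E Q\le\Phi(K,W)\qquad\text{and}\qquad \E Q\le3+3W+2R,
\]
where $R=\E\int_0^\tau(g_+-f_+)$.
\item[(c)] Let $4\le k\le w$. For every exact algorithm there is a tight input with $K\le k$ and $W\le w$ on which
\[
\E Q\ge\frac{k}{100}\log_2(1+w/k).
\]
\end{itemize}
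\end{theorem}

By (a) and (b), Algorithm 1 is within a factor $O(\log(2+W))$ of $\OPT(P)$ on every input. By (c) with $k=4$, no algorithm has a smaller order for this factor. By (b) and (c) with $k=w$, the optimal worst-case cost over tight inputs with $W\le w$ has order $1+w$. Algorithm 1 attains all of these orders at once.

\subsection{The optimal cost for a given input}

Thinning need not be the method used by an exact algorithm. Even so, the algorithm has to look inside heavy intervals, because the bound on such an interval could be the true rate.

\begin{lemma}\label{lem:look}
For every exact algorithm, $Q\ge1$ almost surely. For $0\le a<b<T$,
\[
\Prob(\text{some evaluation lies in }[a,b])\ge G(b)-G(a)e^{-M(a,b)} .
\]
\end{lemma}
\begin{proof}
Take $\tilde P$ from Lemma \ref{lem:bound}(c). On $\tilde P$, exactness gives $\Prob(\hat\tau>b)=G(a)e^{-M(a,b)}$. By locality, this bounds the probability on $P$ that $\hat\tau>b$ and no evaluation lies in $[a,b]$. On $P$ we have $\Prob(\hat\tau>b)=G(b)$, and the inequality follows by subtraction.

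For $0<\eta<T$, the probability of $\{Q=0,\ \hat\tau>\eta\}$ is the same on all inputs. On the constant rate $\lambda$ it is at most $e^{-\lambda\eta}$. Let $\lambda\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Take $0<\eta<\min_j(s_j-s_{j-1})$. The intervals $[s_{j-1},s_j+\eta]$ for $1\le j<r$ are heavy, and no time lies in more than two of them. Apply Lemma \ref{lem:look} to each, and let $\eta\to0$. This gives
\begin{equation}\label{eq:sum}
2\,\E Q\ge\sum_{j=1}^{r-1}\{G(s_j)-e^{-1}G(s_{j-1})\}\ge(1-e^{-1})K-1 .
\end{equation}
Adding $\E Q\ge1$ gives $\E Q\ge(1-e^{-1})K/3\ge K/5$.

For the upper bound, fix the times $s_j$ computed from $P$. Thin using the bound $\ell$ that equals $\ell_{s_{j-1},s_j}$ on each $(s_{j-1},s_j)$, and evaluate at $s_j$ only on reaching $s_{j-1}$. This algorithm is exact on every input. On $P$ it uses $1+N(\tau)$ abscissae. By Theorem \ref{thm:plane} the expected number of rejections is $\E\int_0^\tau(\ell_+-f_+)$. The probability of an acceptance is $\int_0^Tf_+G=\E\int_0^\tau f_+$. So the expected number of proposals is $\E\int_0^\tau\ell_+\le K$, and $\E Q\le1+2K\le3K$.
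\end{proof}

The same argument limits what approximate methods can save. Suppose only that $\sup_{t<T}|\Prob(\hat\tau>t)-G(t)|\le\epsilon\le1/8$ on every input. The inequality in Lemma \ref{lem:look} then loses $2\epsilon$. Let $K_\epsilon$ be the sum of those terms $G(s_j)$ of $K$ that are at least $8\epsilon$. Keeping only these indices in \eqref{eq:sum} gives $2\,\E Q\ge\frac34(K_\epsilon-1)-K_\epsilon/e$, and so $\E Q\ge K_\epsilon/6-1/2$.

\subsection{The cost of bisection}

The dyadic intervals of depth $i\ge0$ are $[jT2^{-i},(j+1)T2^{-i}]$ for $0\le j<2^i$. A \emph{tree} is a finite family $\mathcal S$ of dyadic intervals that contains the parent of each member other than $[0,T]$. Its \emph{leaves} are the $|\mathcal S|+1$ intervals of the partition obtained from $[0,T]$ by halving every member of $\mathcal S$. Algorithm 1 competes with every tree, even one chosen after seeing $\tau$.

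\begin{lemma}\label{lem:tree}
For every tree $\mathcal S$ that is a measurable function of $\tau$,
\[
\E(Z\mid\tau)\le|\mathcal S|+\sum_{\text{leaves }J}\ \int_{J\cap[0,\tau]}\{(\ell_J)_+-f_+\}.
\]
\end{lemma}
\begin{proof}
A rejection removes the current interval from $\mathcal D$. So at most $|\mathcal S|$ rejections occur while the current interval belongs to $\mathcal S$. Any other current interval lies inside a leaf $J$. A point $(t,y)$ rejected there has $t<\tau$ and, by Lemma \ref{lem:bound}(a), $f(t)<y\le\ell_J(t)$. By Theorem \ref{thm:plane}, the conditional mean number of such points of $\Pi$ is the stated sum of integrals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Condition on $\tau$ and write $N=N(\tau)$. For an integer $d\ge0$, let $\mathcal S_d$ consist of the heavy dyadic intervals of depth less than $d$ that start before $\tau$. This is a tree. Each leaf starts at or after $\tau$, or is light, or has depth $d$. In Lemma \ref{lem:tree} a leaf of the first kind contributes nothing, and one of the second kind contributes at most $1$. By Lemma \ref{lem:bound}(b), the leaves of depth $d$ together contribute at most
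\[
\sum_{J\text{ of depth }d}\ \int_J(\ell_J-g)+\int_0^\tau g_+\le\frac{W^3}{8\cdot4^d}+N .
\]
Here $\int_0^\tau g_+\le N$ because $N$ light intervals cover $[0,\tau]$. Therefore
\begin{equation}\label{eq:key}
\E(Z\mid\tau)\le2|\mathcal S_d|+1+N+\frac{W^3}{8\cdot4^d}.
\end{equation}

An interval that starts before $\tau$ starts in some $[s_{j-1},s_j)$ with $j\le N$. If it is heavy, it must end after $s_j$. Thus
\begin{equation}\label{eq:pierce}
\begin{gathered}
\text{every heavy interval that starts before $\tau$}\\
\text{has one of $s_1,\dots,s_N$ in its interior.}
\end{gathered}
\end{equation}
So $\mathcal S_d$ has at most $N$ members of each depth, and
\[
|\mathcal S_d|\le\sum_{i<d}\min\{2^i,N\}\le2N+N(d-\log_2N)_+ .
\]
Let $d\ge0$ be least with $4^d\ge W^3/(8N)$. Either $d=0$ or $4^d<W^3/N$, and in both cases $(d-\log_2N)_+\le\frac32\log_2(1+W/N)$. Now \eqref{eq:key} gives
\[
\E(Z\mid\tau)\le7N+3N\log_2(1+W/N).
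\]
By \eqref{eq:QZ}, $\E(Q\mid\tau)\le\Phi(N,W)$. Jensen's inequality gives the first bound.

For the second, apply Lemma \ref{lem:tree} to the tree of all dyadic intervals of depth less than $d$. This gives $\E Z\le2^d-1+W^34^{-d}/8+R$. Take $d=0$ if $W\le1$, and otherwise choose $d$ with $W/2\le2^d<W$. Then $\E Z\le3W/2+R$.
\end{proof}

\subsection{The logarithm is necessary}\label{sec:log}

We construct rates with many concave humps, each of which just touches zero. One evaluation at the top of a hump shows that it produces no event, but finding the top takes a long search.

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
\emph{Step 1: one hump.} Fix an integer $D\ge0$ and signs $\sigma\in\{-1,1\}^D$. For $0\le i\le D$ put $\delta_i=4^{-i}$ and $\beta_i=3\cdot192^D\,12^{-i}$. Let $x_0=0$ and $x_i=x_{i-1}+\sigma_i\delta_{i-1}/2$. For $x\in[-1,1]$ define
\begin{gather*}
J_i=[x_i-\delta_i,x_i+\delta_i],\qquad \psi_i(x)=\beta_i\left(|x-x_i|-\tfrac78\delta_i\right),\\
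\tilde\phi_\sigma=\max\{\psi_0,\dots,\psi_D\},\qquad\phi_\sigma=\max\{0,\tilde\phi_\sigma\}.
\end{gather*}
Both $\phi_\sigma$ and $\tilde\phi_\sigma$ are convex. The two possible positions of $J_{i+1}$ are disjoint, and both lie within distance $3\delta_i/4$ of $x_i$. If $i<D$ and $|x-x_i|\ge\delta_i$, then $|x-x_{i+1}|\ge\delta_{i+1}$ and
\[
\psi_{i+1}(x)<\tfrac32\beta_{i+1}|x-x_i|=\tfrac18\beta_i|x-x_i|\le\psi_i(x).
\]
By iteration, $\psi_j(x)<\psi_i(x)$ for all $j>i$. Hence outside $J_i$ the function $\phi_\sigma$ depends only on $\sigma_1,\dots,\sigma_i$. Also $\phi_\sigma=\tilde\phi_\sigma=\psi_0$ near $\pm1$.

The two functions agree wherever $|x-x_D|\ge7\delta_D/8$. If $|x-x_D|\le\delta_D/2$, then $\psi_D(x)\le-3\beta_D\delta_D/8$, and $\psi_i(x)\le-\beta_i\delta_i/8\le-6\beta_D\delta_D$ for $i<D$. So $\phi_\sigma=0$ near $x_D$, while
\begin{equation}\label{eq:mass}
\int_{-1}^1(-\tilde\phi_\sigma)_+\ge\tfrac38\beta_D\delta_D^2=\tfrac98 .
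\end{equation}

\emph{Step 2: the inputs.} Rescaling time preserves $K$, $W$ and the number of evaluations, so we may take $T=2n$ for an integer $n\ge1$. Given sign vectors $\sigma^1,\dots,\sigma^n$, define
\[
f(t)=-\phi_{\sigma^j}(t-2j+1)\quad\text{on the $j$th block }[2j-2,2j],
\]
and put $f_u(t)=2\beta_0\sum_{j=1}^{n-1}(t-2j)_+$ and $f_n=f-f_u$. At a junction between blocks, $f$ is continuous and its slope jumps from $-\beta_0$ to $\beta_0$. So $f_n$ is concave and we have a tight input. It has $C(0,T)\le4n\beta_0$, and hence
\[
W^3\le48\,n^3\,192^D .
\]
Split each block at its point $x_D$. On either piece $f_u$ is affine and the tangent of $f_n$ at the splitting point is $-f_u$, so the bound $\ell$ is nonpositive. These $2n$ pieces are light, and so $K\le2n$.

Since $f\le0$, an exact algorithm returns $T$ almost surely. Replacing $\phi_{\sigma^j}$ by $\tilde\phi_{\sigma^j}$ in one block gives another tight input. By \eqref{eq:mass}, on that input the algorithm returns $T$ with probability at most $e^{-1}$. By locality, on the original input it evaluates in the interior of the interval $J_D$ of block $j$ with probability at least $1-e^{-1}$.

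\emph{Step 3: the search.} Draw all signs independently and uniformly. Fix a block $j$, and condition on the algorithm's random numbers and on the signs of the other blocks. Evaluations outside the interior of block $j$ do not depend on $\sigma=\sigma^j$. Let $Q_j$ count the evaluations in its interior. After $q$ of them, let $Y_q$ be the number of the intervals $J_0,\dots,J_D$ that have received one, so that $Y_0=0$.

Suppose that $Y_q=y\le D$. The first $q$ evaluations in the block then lie outside $J_y$. By Step 1 and locality, this event and the position of the next evaluation in the block, if any, are determined by $\sigma_1,\dots,\sigma_y$. Given these signs, the remaining ones are uniform. For $0\le i\le D-y$, the interval $J_{y+i}$ therefore has $2^i$ disjoint and equally likely positions. It contains the next evaluation with probability at most $2^{-i}$. So each evaluation raises $Y$ by at most $\sum_{i\ge0}2^{-i}=2$ in conditional expectation.

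By Step 2, $Y$ ends at $D+1$ with probability at least $1-e^{-1}$. Averaging over everything gives $2\,\E Q_j\ge(1-e^{-1})(D+1)$. Summing over blocks, some choice of signs has
\[
\E Q\ge0.3\,n(D+1).
\]

\emph{Step 4: the parameters.} Take $n=\lfloor k/4\rfloor\ge k/8$ and $D=\lfloor3\log(w/k)/\log192\rfloor$. Then $K\le k$ and $W\le w$. Moreover $\log_2(1+w/k)\le1+\log_2(w/k)\le3.6(D+1)$. Since $0.3/(8\times3.6)>1/100$, the result follows.
\end{proof}

\section{Tuning choices}

\subsection{The window}

Theorem \ref{thm:main}(b) shows that a window that is too long costs only a logarithm. Sometimes no single window is available. The horizon may be infinite, or the rate may blow up at the boundary of the parameter space. Suppose then that the decomposition is defined on $[0,T_\infty)$, is Lipschitz on compact subintervals, and has $\int_0^{T_\infty}f_+=\infty$. The definition of $K$ and the proof of the lower bound $K/5$ carry over, with an infinite sequence $s_j$.

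Run Algorithm 1 on consecutive windows $[T_{i-1},T_i]$, where $T_0=0$ and $T_i\uparrow T_\infty$. Let $K_i$ and $W_i$ refer to the $i$th window on its own. The properties of $\Phi$ give
\[
\E Q\le\Phi(K',W'),\qquad K'=\sum_iG(T_{i-1})K_i,\qquad W'=\sum_iG(T_{i-1})W_i,
\]
when these sums are finite. Cutting the intervals $[s_{j-1},s_j]$ at the ends of the windows shows that $K'-K$ is at most the expected number of windows visited. For the doubling choice $T_i=2^{i-1}h$, $i\ge1$, this is at most $2+\E(\log_2(\tau/h))_+$.

\subsection{The decomposition}

The term $R$ in Theorem \ref{thm:main}(b) measures the slack between the rate and its concave-convex bound. The next result says exactly how small it can be made. Let $f^*(t)=\lim_{\delta\downarrow0}\sup_{|s-t|<\delta}f(s)$.

\begin{prop}\label{prop:poly}
Let $f$ be Borel and bounded above on $[0,T]$. The infimum of $R$ over all inputs with this $f$ is $\E\int_0^\tau(f^*_+-f_+)$, and it is approached by polynomials $g$. It is zero if and only if $f_+$ is upper semicontinuous almost everywhere.
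\end{prop}
\begin{proof}
A continuous $g\ge f$ satisfies $g\ge f^*$. Conversely, the Lipschitz functions $h_m(t)=\sup_s\{f(s)_+-m|t-s|\}$ decrease to $f^*_+$. By the Weierstrass theorem there is a polynomial $g$ with $h_m\le g\le h_m+1/m$. As in \cite{sutton2021}, its monomials with positive and negative coefficients give $f_u$ and $f_n$. Since $R=\int_0^TG\,(g_+-f_+)$, dominated convergence gives the infimum. The last claim holds because $G>0$.
\end{proof}

This contains Proposition 1 of \cite{sutton2021}, whose proof uses boundedness implicitly. Some such condition is needed: the function $|t-1|^{-1/2}$, set to $0$ at $t=1$, has one discontinuity but no piecewise linear bound near it.

Replacing $(f_u,f_n)$ by $(f_u+q,f_n-q)$ with $q$ convex can only raise $\ell_{a,b}$, because chords of $q$ lie above $q$ and tangents lie below. So for a given $g$, a minimal decomposition in the sense of \cite{hartman1959} minimises $K$. When decompositions are added, $W^3$ adds. A sum of $m$ tight inputs, each with $W\le w$, therefore costs Algorithm 1 at most $3+3m^{1/3}w$ evaluations on average.

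\subsection{Derivatives}

\cite{sutton2021} note that tangents could be replaced by the looser secant bounds of \cite{gilks1992}. With bisection, the bound $\Phi(K,W)$ survives this change up to a constant factor, although our lower bounds allow all derivatives to be used.

\begin{prop}\label{prop:free}
There is an exact algorithm that uses only values of $f$, $f_u$ and $f_n$, and has $\E Q\le c\,\Phi(K,W)$ on every input, where $c$ is an absolute constant.
\end{prop}
\begin{proof}
Let $I=[a,b]$ be dyadic, of length $\delta<T$. Define $\hat\ell_I$ as the chord of $f_u$ plus the minimum of the extended secants of $f_n$ over $[a-\delta,a]$ and $[b,b+\delta]$. Omit a secant whose interval leaves $[0,T]$. By concavity, $\hat\ell_I\ge g$ on $I$, and $\hat\ell_{I'}\le\hat\ell_I$ on each half $I'$ of $I$. Run Algorithm 1 with $\hat\ell_I$ as the bound on the current interval $I$, starting from the two halves of $[0,T]$. Each split needs at most three new values, so $Q\le4+4Z$. Lemma \ref{lem:tree} holds with $\hat\ell$ for all trees containing $[0,T]$.

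For $d\ge1$, let $\hat{\mathcal S}_d$ consist of $[0,T]$ and those dyadic intervals of depths $1,\dots,d-1$ that start before $\tau$ and have $\int_I(\hat\ell_I)_+>1$. Put $I^+=[a-\delta,b+\delta]\cap[0,T]$. No time is interior to more than three of the intervals $I^+$ of a given depth. If $I$ contains neither $0$ nor $T$, then $\hat\ell_I\le\ell_{I^+}$ on $I$, so $I^+$ is heavy whenever $I\in\hat{\mathcal S}_d$. By \eqref{eq:pierce}, $\hat{\mathcal S}_d$ has at most $3N+2\le5N$ members of each depth.

On $I$, the slope of either secant differs from the slope of $f_n$ by at most the mass of $-f_n''$ in the interior of $I^+$. Together with the chord estimate in Lemma \ref{lem:bound}(b), this gives $\int_I(\hat\ell_I-g)\le\delta^2C(I^+)/2$. The argument for \eqref{eq:key} now yields
\[
\E(Z\mid\tau)\le2\sum_{i<d}\min\{2^i,5N\}+1+N+\tfrac32W^34^{-d}.
\]
Take $d\ge1$ least with $4^d\ge W^3/N$. The right side is then $O(\Phi(N,W))$, and Jensen's inequality completes the proof.
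\end{proof}

\section{Examples}

\subsection{Decompositions given by a formula}

The inputs of Section \ref{sec:log} require many separate searches. This cannot happen for a fixed model built from elementary functions, and the logarithm then becomes an additive term.

\begin{theorem}\label{thm:tame}
Suppose that at each depth, reading the dyadic intervals from left to right, the label ``light'' or ``heavy'' changes at most $\kappa$ times. Then Algorithm 1 satisfies
\[
\E Q\le16K+6(\kappa+1)\log_2(2+2W).
\]
Suppose that $f_u$ and $f_n$ are obtained from $t$ and a parameter $\bm\omega\in\mathbb R^m$ by a fixed finite formula using arithmetic, $\exp$, $\log$ and case distinctions by inequalities. Then $\kappa$ can be taken to depend only on the formula, and not on $\bm\omega$, $T$ or $f$.
\end{theorem}
\begin{proof}
We count the tree $\mathcal S_d$ more carefully. Its members with no child in $\mathcal S_d$ have disjoint interiors, so by \eqref{eq:pierce} there are at most $N$ of them. There are no more members with two children than members with none. Now consider a member with exactly one child in $\mathcal S_d$. Either its halves have different labels, or its left half starts before $\tau$ and its right half does not. At each depth the first case occurs at most $\kappa$ times and the second at most once. Hence $|\mathcal S_d|\le2N+(\kappa+1)d$.

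Take $d\ge0$ least with $4^d\ge W^3$, so that $2d\le3\log_2(2+2W)$. Then \eqref{eq:key} gives $\E Z\le5K+9/8+3(\kappa+1)\log_2(2+2W)$. The bound follows from \eqref{eq:QZ} and $K\ge1$.

For the second claim we use two known results. The real field with exponentiation is o-minimal \citep{wilkie1996}. In an o-minimal structure, the members of a definable family of subsets of $\mathbb R$ have a uniformly bounded number of connected components \citep[Chapter 3]{vdd1998}. The functions $f_u$ and $f_n$ and their one-sided derivatives are definable. The mass $M(a,a+\delta)$ is a semialgebraic function of $\delta$ and of the six values and derivatives that specify $\ell_{a,a+\delta}$. So the sets
\[
\{a\in[0,T-\delta]:M(a,a+\delta)>1\},
\]
indexed by $(\delta,T,\bm\omega)$, form a definable family. If each has at most $\kappa_0$ components, we may take $\kappa=2\kappa_0$.
\end{proof}

The parameter $\bm\omega$ can hold the position, the velocity and the data. The theorem thus covers polynomial bounds of fixed degree, Poisson likelihoods, and Gamma and generalised inverse Gaussian priors. For each such model, in every state of the sampler,
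\[
\E Q\le80\,\OPT(P)+O(\log(2+W)).
\]
The logarithm cannot be dropped from the first claim of the theorem, for any algorithm. With $n=1$, the inputs of Section \ref{sec:log} have $K\le2$ and $\kappa\le2$, since only an interval with the point $x_D$ in its interior can be heavy.

\subsection{Comparison with a fixed window}

Take one observation $y=1$ from a Poisson distribution with mean $e^\theta$, with a flat prior on $\theta$. Start the Zig-Zag sampler at $\theta=-L$ with velocity $1$. The input is
\[
f(t)=f_u(t)=e^{t-L}-1,\qquad f_n=0,\qquad T=2L .
\]
The scheme of \cite{sutton2021} with two abscissae passes through consecutive windows of length $h=\tau_{\max}$, the last one cut off at $T$. In a window with right end $b$ it uses the bound $\ell_{s,b}$, where $s$ is the start of the window or the latest rejection in it.

\begin{prop}\label{prop:gap}
There are absolute constants $c,c'>0$ such that, for $L\ge2$, Algorithm 1 has $\E Q\le c'\log L$, while the fixed-window scheme has $\E Q\ge c\sqrt L$ for every $h\in(0,T]$.
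\end{prop}
\begin{proof}
We have $\tau>L$. The variable $X=\tau-L$ satisfies $\Prob(X>x)\le\exp(1+x-e^x)$, so its exponential moments are bounded uniformly in $L$. Choose $d$ with $1/2<T2^{-d}\le1$. Apply Lemma \ref{lem:tree} to the tree of dyadic intervals of depth less than $d$ that meet $(L,\tau)$. There are at most $X+2$ of each depth. Leaves that end by time $L$ have $\ell\le0$. The other leaves that start before $\tau$ have depth $d$, and on them $\ell\le e^{X+1}$. Hence $\E(Z\mid\tau)\le d(X+2)+(X+1)e^{X+1}$, which proves the first claim.

The fixed-window scheme visits at least $L/h$ windows. It is therefore enough to show that it makes at least order $h$ rejections on average when $h$ exceeds an absolute constant. Let $J=[s,s']$ lie in a window with right end $b$, and put $A_J=\int_J\{(\ell_{s,b})_+-f_+\}$. Until the first rejection in $J$, the bound in use on $J$ is at least $\ell_{s,b}$. So given $\tau>s'$, there is a rejection in $J$ with probability at least $1-e^{-A_J}$. Put $x=\log(h/10)$.

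Suppose first that no window starts in $[L-h/2,L+x]$. Then $[L-h/2,L]$ lies in one window, whose right end satisfies $b>L+x$. For $s$ in this interval, $\ell_{s,b}$ starts above $-1$ and has slope at least $(h/10-1)/h\ge1/20$. So each subinterval of length $40$ has $A_J\ge1$. The expected number of rejections is at least $(1-e^{-1})\lfloor h/80\rfloor$.

Otherwise some window starts in $[L-h/2,L+x]$, and its right end satisfies $b\ge L+h/2$. It contains $H=[L+x,L+x+1/h]$. The probability that $\tau$ lies beyond $H$ is at least $\exp(-e^{x+1/h})\ge e^{-h/9}$. On $H$ we have $f\ge0$ and $f'\le h$. For $s\in H$, the slope of $\ell_{s,b}$ is at least $(e^{h/2}-h)/h\ge h+2e^{h/3}$. So each subinterval of $H$ of length $e^{-h/6}$ has $A_J\ge1$. The expected number of rejections is at least $(1-e^{-1})e^{-h/9}\lfloor e^{h/6}/h\rfloor\ge h$.
\end{proof}

\subsection{Local samplers and whole trajectories}

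A local sampler has $F$ inputs on $[0,T]$, one for each factor. It needs the earliest event time $\tau$ among $F$ independent Poisson processes, together with the factor responsible. An evaluation now concerns one factor at one time. Define $N_i$ and $W_i$ from the $i$th input as before.

\begin{prop}\label{prop:local}
Put $K=\sum_i\E N_i(\tau)$ and $W=\sum_iW_i$. The optimal expected number of evaluations lies between $K/5$ and $3K$. Running one copy of Algorithm 1 for each factor, in time order, costs at most $\Phi(K,W)$ on average.
\end{prop}
\begin{proof}
Let $G$ be the survival function of the earliest event time. Change only the $i$th input as in Lemma \ref{lem:bound}(c). The survival probability at $b$ is then at most $G(a)e^{-M_i(a,b)}$. Changing only that input to a large constant shows, as before, that it must be evaluated at least once. So Lemma \ref{lem:look} and \eqref{eq:sum} apply to the evaluations of each factor, and summing gives $K/5$.

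For the upper bounds, give each factor an independent planar process $\Pi_i$. Each copy holds a pending time, which is its next proposal or the end of its current interval. Always advance the copy with the earliest pending time, and stop at the first acceptance. Every rejection then precedes $\tau$. The points of $\Pi_i$ above the $i$th rate are independent of $\tau$. The $i$th factor is responsible for the event with probability equal to the expected integral of its rate up to $\tau$. The proofs of Theorem \ref{thm:main}(a) and (b) therefore give the bounds $3\,\E N_i(\tau)$ and $\Phi(\E N_i(\tau),W_i)$ for that factor. Sum over $i$, using the concavity and homogeneity of $\Phi$.
\end{proof}

The bounds also add along a trajectory. Fix a rule that assigns a window and a decomposition to each state. Every exact implementation then produces a sequence of inputs with the same law. Let $K'$ and $W'$ be the expected sums of $K$ and $W$ over a given number of segments. Algorithm 1 costs at most $\Phi(K',W')$ in total. Any implementation that calls an exact algorithm afresh on each segment costs at least $K'/5$.

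\section{Conclusion}

With well-placed abscissae, concave-convex thinning is within a factor of $15$ of the best exact algorithm on every input. Bisecting after each rejection removes the need to place them. The price is a logarithmic factor, whose order no algorithm can improve, and which becomes an additive term for models given by a fixed formula.

The lower bounds concern algorithms that learn about the rate only through local evaluations. They do not apply when the integrated rate can be inverted in closed form, or when other information, such as values of the potential, is used. They also do not rule out savings from sharing evaluations between segments of a trajectory. We have not optimised the constants or carried out numerical experiments, and the constant $\kappa$ in Theorem \ref{thm:tame} may grow with the size of the model.

\end{document}
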